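\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{cor}[lma]{Corollary}
\newtheorem{prp}[lma]{Proposition}
\theoremstyle{definition}
\newtheorem{pgr}[lma]{}
\newtheorem{dfn}[lma]{Definition}
\newtheorem{eg}[lma]{Example}
\numberwithin{equation}{section}

\newcommand{\up}[1]{{\uparrow}#1}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cH}{\mathcal{H}}

\title[E-unitarity and nuclearity of universal inverse semigroups]{E-unitarity, nuclearity and crossed products for the universal inverse semigroups of cancellative semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the universal inverse semigroup $S^*$ of a left cancellative semigroup $S$ is E-unitary exactly when $S$ is cancellative and its connected left ideals are simply connected. Such semigroups embed in groups. They are exactly the semigroups whose injective actions with ideal images all extend to partial actions of the universal group $G$, and then the crossed products agree. This was known for left Ore semigroups. If $S$ embeds in a group, then $C^*_r(S^*)$ is nuclear if and only if $G$ is amenable and no connected $S$-invariant subset of $G$ has a fundamental group mapping onto $\F_2$. These results correct and extend theorems of M.~Aukhadiev. Without the embedding, neither weak containment nor amenability of all isotropy groups implies nuclearity.
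\end{abstract}

\maketitle

\section{Introduction}

Three problems come up as soon as one tries to compute with the universal inverse semigroup $S^*$ of a left cancellative semigroup $S$. This semigroup was introduced by M.~Aukhadiev in \cite{Au}. Its C*-algebra depends functorially on $S$ and maps onto the semigroup C*-algebra $C^*(S)$ of X.~Li \cite{Li}. The first problem is to decide when $S^*$ is E-unitary, so that the results of D.~Milan and B.~Steinberg \cite{Milan,MS} apply to it. The second is to decide when its C*-algebras are nuclear. The third is to decide when crossed products by $S$ are partial crossed products by the universal group $G$ of $S$.

The third problem has a positive answer for left Ore semigroups by Theorem 8.11 of \cite{Au}. For the first two, Corollaries 3.5 and 6.2 of \cite{Au} state that $S^*$ is E-unitary whenever $S$ embeds in a group, and that nuclearity and weak containment are then equivalent to amenability of $G$. Both statements are false, see Examples \ref{eg:square}, \ref{eg:Sn} and \ref{eg:SnWC}. The model on which they rest remembers which elements of $G$ a word visits, but not on which side of a hole it passes. The consequence drawn there, that $C^*_r(S)$ is nuclear for a subsemigroup of an amenable group, is true by \cite[Theorem 5.6.44]{CELY}. We know of no later work that corrects these statements or extends Theorem 8.11.

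Our approach is to count the holes. An $S$-invariant subset of $S$ or of $G$ is preordered by $x\le sx$, and so it has a fundamental group. In Section \ref{sec:sets} we show that its coverings carry injective actions of $S$.

In Section \ref{sec:eunitary} we solve the first problem. The semigroup $S^*$ is E-unitary if and only if $S$ is cancellative and all its connected left ideals are simply connected, if and only if every injective action of $S$ extends to a group action. For a right-angled Artin monoid this means that the graph is chordal. The criterion does not mention $G$, and it yields an embedding theorem containing that of Ore. An extension problem for surjective actions, which has a different answer, is studied in \cite{BBD}.

Section \ref{sec:nuclear} solves the second problem for all semigroups embeddable in a group. The algebras $C^*(S^*)$ and $C^*_r(S^*)$ are nuclear if and only if $G$ is amenable and no connected invariant subset of $G$ has a fundamental group mapping onto $\F_2$. Thus one hole is allowed and two are not, and both situations occur for left amenable semigroups. The criterion is equivalent to amenability of the automorphism groups of all connected injective actions.

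It is natural to hope that for every left cancellative semigroup nuclearity is equivalent to this last property, and also to weak containment. In Section \ref{sec:weak} we disprove both equivalences. One of the examples also satisfies $C^*(S)=C^*_r(S)$ although this algebra is not nuclear. The corresponding question of M.~Laca and I.~Raeburn \cite{LR} for subsemigroups of groups, recorded as open in \cite{DL}, is not answered by it.

In Section \ref{sec:crossed} we solve the third problem. The theorem on left Ore semigroups holds exactly for the semigroups found in Section \ref{sec:eunitary}.

\begin{pgr}
We fix the notation. All semigroups have a unit. For an inverse semigroup $P$ we write $E(P)$ for its idempotents, and $u\le w$ if $u=wu^*u$. The left regular representation on $\ell^2(P)$ is given by $\lambda(u)\delta_w=\delta_{uw}$ if $u^*uw=w$, and $\lambda(u)\delta_w=0$ otherwise. It generates $C^*_r(P)$, while $C^*(P)$ is universal for *-representations. \emph{Weak containment} means that $\lambda$ is faithful on $C^*(P)$.

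Throughout, $S$ is a left cancellative semigroup. The inverse monoid $S^*$ has generators $v_s$, $s\in S$, and relations
$$v_1=1,\qquad v_sv_t=v_{st},\qquad v_s^*v_s=1.$$
The group $G$ with the same presentation is the \emph{universal group} of $S$, and it is the maximal group image of $S^*$. We denote both canonical maps $S\to G$ and $S^*\to G$ by $\sigma$. So $S^*$ is \emph{E-unitary} if every $u\in S^*$ with $\sigma(u)=1$ is an idempotent. If $S$ embeds in some group, then $\sigma$ is injective on $S$ and we write $S\subset G$.
\end{pgr}

\begin{pgr}\label{pgr:top}
Let $X$ be a preordered set. A subset is \emph{open} if it is upward closed. The \emph{cone} of $x$ is $\up{x}=\{y\colon y\ge x\}$. A \emph{path} is a finite sequence in which consecutive points are comparable. This defines components, and connected sets are understood to be non-empty. By $\pi_1(X)$ and $H^1(X)$ we mean the fundamental group and the rational cohomology of the order complex, whose simplices are the finite sets of pairwise comparable points.

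Cones are contractible. Passing from open sets to their complexes preserves unions and intersections, so the theorems of van Kampen and Mayer--Vietoris apply. If $A$ and $B$ are connected open sets that meet, there is an exact sequence
\begin{equation}\label{MV}
0\to \tilde H^0(A\cap B)\to H^1(A\cup B)\to H^1(A)\oplus H^1(B)\to H^1(A\cap B).
\end{equation}
If $A\cap B$ has at least $m$ components, then $\pi_1(A\cup B)$ maps onto the free group $\F_{m-1}$.

We denote by $r(X)$ the supremum of the ranks of the free quotients of the groups $\pi_1(U)$, where $U\subset X$ is connected and open. This is a hereditary version of S.~Eilenberg's degree of multicoherence \cite{Eil}.
\end{pgr}

\section{Injective actions and their coverings}\label{sec:sets}

\begin{pgr}
By an \emph{$S$-set} we always mean a set $X$ with a unital left action of $S$ by \textbf{injective} maps. By the definition of $S^*$, this is the same as a unital action of $S^*$ by partial bijections. An equivariant map $f$ satisfies $f(ux)=uf(x)$ whenever $u\in S^*$ and $ux$ is defined.

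We preorder $X$ by $x\le sx$. The open sets are the invariant subsets, and $\up{x}=Sx$. Write each step of a path from $x$ to $y$ as an application of some $v_s$ or $v_s^*$. The product is an element $u\in S^*$ with $ux=y$, and we say that the path \emph{spells} $u$.
\end{pgr}

\begin{lma}\label{lma:rigid}
Two equivariant maps from a connected $S$-set to an $S$-set coincide if they agree at one point.
\end{lma}
\begin{proof}
Since $s$ acts injectively, $f(sx)=g(sx)$ if and only if $f(x)=g(x)$.
\end{proof}

\begin{pgr}\label{pgr:L}
Both $S$ and $G$ are connected $S$-sets under left multiplication. The open subsets of $S$ are its left ideals.

For $e\in E(S^*)$ the set $L_e=\{w\in S^*\colon w^*w=e\}$ is a connected $S$-set, with $s\cdot w=v_sw$. Here $u\cdot w$ is defined exactly when $u^*uw=w$, and then it equals $uw$. The regular representation is the direct sum of the representations on the spaces $\ell^2(L_e)$, and $\sigma\colon L_e\to G$ is equivariant. The sets $L_e$ are the Sch\"utzenberger graphs of $S^*$, and their use in testing E-unitarity is standard, see \cite{Stephen}.

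If $u$ acts as a partial identity on every $S$-set, then $u=u\cdot(u^*u)=u^*u$ is an idempotent. By Lemma \ref{lma:rigid}, the maps $s\mapsto v_s$ and $w\mapsto w\cdot1$ are mutually inverse isomorphisms between $S$ and $L_1$.
\end{pgr}

\begin{pgr}\label{pgr:cover}
Let $X$ be a connected $S$-set and $\pi_1(X)\to\Gamma$ a surjective homomorphism. It is the holonomy of a cocycle, that is, of elements $c(y,x)\in\Gamma$ defined for $x\le y$ and satisfying $c(z,y)c(y,x)=c(z,x)$. The formula
$$s(x,h)=(sx,\,c(sx,x)h)$$
makes $\tilde X=X\times\Gamma$ an $S$-set, which we call the associated \emph{covering}. Paths in $X$ lift, so $u\in S^*$ is defined at $(x,h)$ exactly when it is defined at $x$. The covering is connected because the holonomy is surjective. The group $\Gamma$ acts on it freely by automorphisms, through right multiplication.
\end{pgr}

\begin{eg}\label{eg:square}
Let $S=\F_2^+\times\F_2^+$, with free generators $a,b$ of the first factor and $c,d$ of the second. A double covering of $S\setminus\{1\}$ can be written down directly. On $(S\setminus\{1\})\times\{\pm1\}$ let the generators act by left multiplication on the first coordinate. Let $c$ change the sign over the points $(w,1)$ for which the word $w$ ends in $a$, and let no other sign change. These four maps are injective, and $a,b$ commute with $c,d$. The element
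$$u=v_d^*v_av_b^*v_dv_c^*v_bv_a^*v_c$$
satisfies $\sigma(u)=1$ and exchanges the two points over $(a,1)$. So $S$ embeds in a group, but $S^*$ is not E-unitary.
\end{eg}

\section{E-unitarity and embedding in a group}\label{sec:eunitary}

\begin{dfn}
A connected $S$-set $X$ is \emph{tree-like} if the map $s\mapsto sx$ is injective for every $x\in X$, and the intersection of any two connected open subsets of $X$ is connected or empty.
\end{dfn}

\begin{lma}\label{lma:mono}
An equivariant map $f$ from a connected $S$-set $W$ to a tree-like $S$-set is injective.
\end{lma}
\begin{proof}
The map $f$ is injective on every cone $Sw$, because $s\mapsto sf(w)$ is injective. Any two points of $W$ lie in a set $W_n=Sw_1\cup\dots\cup Sw_n$ in which each $Sw_k$, $k\ge2$, meets $W_{k-1}$. Suppose that $f$ is injective on $W_{k-1}$. The set $K=f(W_{k-1})\cap f(Sw_k)$ is connected. The two inverses $K\to W_{k-1}$ and $K\to Sw_k$ of $f$ agree on the image of $W_{k-1}\cap Sw_k$, so they coincide by Lemma \ref{lma:rigid}. Hence $f$ is injective on $W_k$.
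\end{proof}

\begin{lma}\label{lma:glue}
Let $X$ and $Y$ be tree-like, $x\in X$ and $y\in Y$. Then $X$ and $Y$ embed in a tree-like $S$-set in which $x=y$.
\end{lma}
\begin{proof}
Let $W$ be the component of $(x,y)$ in $X\times Y$, with the diagonal action. Both projections of $W$ are injective by Lemma \ref{lma:mono}. Glue $X$ and $Y$ along $W$ to obtain $Z=X\cup Y$ with $X\cap Y=W$. If $x'\in X$, $y'\in Y$ and $sx'=sy'$ in $Z$, then $(sx',sy')\in W$, and hence $(x',y')\in W$. So $Z$ is an $S$-set. It is connected and all maps $s\mapsto sz$ are injective.

Let $U\subset Z$ be connected and open. We claim that $U\cap X$ is connected or empty. Take a path in $U$ between two points of $X$. Each of its excursions into $Y\setminus X$ begins and ends in $W$, and stays in one component $C$ of $U\cap Y$. The set $C\cap W$ is connected because $Y$ is tree-like, so the excursion can be replaced by a path in $U\cap X$. This proves the claim, and the same holds for $U\cap Y$.

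Now let $U,V\subset Z$ be connected and open. By the claim, each of $U\cap V\cap X$ and $U\cap V\cap Y$ is connected or empty. It remains to show that they meet if both are non-empty. In that case $U$ and $V$ both meet $W$, and $(U\cup V)\cap X$ is connected. Since $X$ is tree-like, $(U\cap W)\cup(V\cap W)$ is connected. Therefore $U\cap V\cap W\ne\emptyset$.
\end{proof}

\begin{thm}\label{thm:A}
For a left cancellative semigroup $S$ the following are equivalent.
\begin{enumerate}
\item $S^*$ is E-unitary.
\item $S$ is cancellative and every connected left ideal of $S$ is simply connected.
\item $S$ is cancellative and the intersection of any two connected left ideals of $S$ is connected or empty.
\item $G$ is a tree-like $S$-set.
\item Every $S$-set embeds equivariantly in a set with an action of $G$.
\end{enumerate}
In this case $S$ embeds in $G$ and $r(G)=0$.
\end{thm}
\begin{proof}
(1)$\Rightarrow$(2). If $\sigma(s)=\sigma(t)$, then $v_sv_t^*$ is an idempotent, and it maps $t$ to $s$ in the $S$-set $S$. Hence $s=t$, so $S$ embeds in $G$ and is cancellative. Let $U$ be a connected open subset of $S$ or of $G$, and form the covering with $\Gamma=\pi_1(U)$. For $x\in U$ and $h\in\Gamma$ there is $u\in S^*$ with $u(x,1)=(x,h)$. Then $ux=x$, which gives $\sigma(u)=1$. So $u$ is an idempotent and $h=1$. This also proves the last assertion.

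(2)$\Rightarrow$(3) follows from \eqref{MV}.

(3)$\Rightarrow$(4). Condition (3) says that $S$ is tree-like. Let $X$ be tree-like, $x\in X$ and $s\in S$. Lemma \ref{lma:glue} with $Y=S$ and $y=s$ embeds $X$ in a tree-like $X'$ with $x\in sX'$.

The union of an increasing chain of tree-like $S$-sets is tree-like. Indeed, let $U,V$ be connected and open in the union, and let $x,y\in U\cap V$. Join $x$ to $y$ by a path in $U$ and by a path in $V$. The open sets generated by these paths lie in one member of the chain, so their intersection is a connected subset of $U\cap V$ containing $x$ and $y$.

Starting from $S$, transfinite induction now gives a tree-like $Z$ with $sZ=Z$ for all $s$. The action on $Z$ extends to $G$. An orbit map $G\to Z$ is surjective since $Z$ is connected, and injective by Lemma \ref{lma:mono}. So $G\cong Z$.

(4)$\Rightarrow$(1). Let $\sigma(u)=1$ and $e=u^*u$. By Lemma \ref{lma:mono} the map $\sigma\colon L_e\to G$ is injective. Since $u,e\in L_e$, we get $u=e$.

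(1)$\Rightarrow$(5). On $G\times X$ put $(g\sigma(u),x)\sim(g,ux)$ whenever $ux$ is defined. This is an equivalence relation, and $G$ acts on the quotient from the left. The map $x\mapsto[1,x]$ is equivariant, and it is injective by (1).

(5)$\Rightarrow$(1). If $\sigma(u)=1$, then $u$ acts as a partial identity on every $S$-set. So $u$ is an idempotent by \ref{pgr:L}.
\end{proof}

\begin{cor}
A cancellative semigroup embeds in a group if the intersection of any two of its connected left ideals is connected or empty.
\end{cor}

For a left Ore semigroup every non-empty left ideal is connected, so the corollary contains the embedding theorem of Ore. It also contains the rigid case of the theorem of R.~Doss \cite{Doss}, where principal left ideals are nested or disjoint. In that case any two points of a connected left ideal have a lower bound in it. Two points of $U\cap V$ thus have lower bounds in $U$ and in $V$. These bounds are comparable, and the larger one lies in $U\cap V$.

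\begin{eg}
Let $S$ be the right-angled Artin monoid of a finite graph. Then $S^*$ is E-unitary if and only if the graph is chordal.

For distinct vertices $a,b$, the set $Sa\cap Sb$ equals $Sab$ if they are adjacent and is empty otherwise. An induced cycle $a_1,\dots,a_n$ with $n\ge4$ gives connected left ideals $Sa_1$ and $Sa_2\cup\dots\cup Sa_n$. Their intersection $Sa_1a_2\sqcup Sa_1a_n$ is disconnected, so (3) fails.

A chordal graph has a vertex whose neighbours form a clique \cite{Dirac}. Hence $G=G_1*_{G_0}G_2$, where $G_1$ comes from the graph without this vertex, $G_0=\Z^k$ and $G_2=\Z^{k+1}$. By induction and the Ore case, an $S$-set $X$ embeds in a $G_1$-set $X_1$ and in a $G_2$-set $X_2$. The $G_0$-subsets generated by $X$ in $X_1$ and $X_2$ are canonically isomorphic, since $s^{-1}x=t^{-1}y$ is equivalent to $tx=sy$ for $s,t\in\Z_+^k$. Glue $X_1$ and $X_2$ along them. The points on which $G_i$ does not yet act form a $G_0$-set $Y_i$. Attach $G_i\times_{G_0}Y_i$ along $Y_i$ for $i=1,2$, and repeat. The union is a $G$-set, so (5) holds.
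\end{eg}

\section{Amenability and nuclearity}\label{sec:nuclear}

We begin with a necessary condition, valid for every left cancellative $S$.

\begin{pgr}\label{pgr:germs}
Let $\xi$ be a filter in $E(S^*)$, that is, a non-empty upward closed subsemigroup. Two elements $w,w'$ with $w^*w,w'^*w'\in\xi$ have the same \emph{germ} $[w]$ if $we=w'e$ for some $e\in\xi$. The semigroup $S^*$ acts on the set $Z_\xi$ of germs by $u[w]=[uw]$, which is defined when $w^*u^*uw\in\xi$. The germs $[w]$ satisfying
$$w^*ew\in\xi\iff e\in\xi\qquad\text{for all }e\in E(S^*)$$
form a group $\Gamma_\xi$. It is the isotropy group at $\xi$ of the universal groupoid of A.~Paterson \cite{Pat}.

Let $Y$ be a connected $S$-set, $y\in Y$, and let $\xi$ consist of the idempotents defined at $y$. If $uy=\phi(y)$ for an automorphism $\phi$ of $Y$, then $[u]\in\Gamma_\xi$. Such germs form a subgroup. The map $[u]\mapsto\phi^{-1}$ is well defined by Lemma \ref{lma:rigid}, it is a homomorphism, and it is surjective because $Y$ is connected. So $\mathrm{Aut}(Y)$ is a quotient of a subgroup of $\Gamma_\xi$.
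\end{pgr}

\begin{prp}\label{prp:nec}
If $C^*_r(S^*)$ is nuclear, then all the groups $\Gamma_\xi$ are amenable. Hence every connected $S$-set has an amenable automorphism group.
\end{prp}
\begin{proof}
Let $\lambda_\xi$ be the representation on $\ell^2(Z_\xi)$. The vector $\delta_{[1]}$ is cyclic, and
$$\langle\lambda_\xi(u)\delta_{[1]},\delta_{[1]}\rangle=\lim_{e\in\xi}\langle\lambda(u)\delta_e,\delta_e\rangle$$
as $e$ decreases. Indeed, both sides equal $1$ if $ue=e$ for some $e\in\xi$, and $0$ otherwise. So $\lambda_\xi$ factors through $C^*_r(S^*)$, and the von Neumann algebra $M=\lambda_\xi(S^*)''$ is injective. The projection $p$ onto $\ell^2(\Gamma_\xi)$ belongs to $M$, being the infimum of the projections $\lambda_\xi(e)$, $e\in\xi$, and $1-\lambda_\xi(e)$, $e\notin\xi$. The operator $p\lambda_\xi(u)p$ is the left translation by $[u]$ if $[u]\in\Gamma_\xi$, and zero otherwise. Thus $pMp$ is the group von Neumann algebra of $\Gamma_\xi$. It is injective, so $\Gamma_\xi$ is amenable.
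\end{proof}

For the converse we study a finite partially ordered set $N$ with $r(N)\le1$.

\begin{lma}\label{lma:betti}
Every connected open $U\subset N$ satisfies $\dim H^1(U)\le1$.
\end{lma}
\begin{proof}
Take a minimal counterexample $U$ and a minimal point $y$ of $U$. Let $Y_j$ be the components of $U\setminus\{y\}$. By van Kampen's theorem, $\pi_1(U)$ is a free product of copies of $\Z$ and of quotients of the groups $\pi_1(Y_j)$. Each factor has first Betti number at most one, and these numbers add up to $\dim H^1(U)\ge2$. So two of the factors map onto $\Z$, and $\pi_1(U)$ maps onto $\F_2$. This contradicts $r(N)\le1$.
\end{proof}

We call a connected open subset $K$ of an ordered set \emph{tame} if the restriction $H^1(Z)\to H^1(K)$ is injective for every connected open $Z\supset K$. Applying \eqref{MV} to $Z=U\cup\up{z}$, we see that then
\begin{equation}\label{tame}
U\cap\up{z}\text{ is connected or empty, for all $z$ and all connected open }U\supset K.
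\end{equation}

\begin{lma}\label{lma:link}
Let $y$ be a minimal point of $N$ and $N_0=N\setminus\{y\}$. The components of $\up{y}\setminus\{y\}$ can be numbered $K_1,\dots,K_m$ so that $K_2,\dots,K_m$ are tame in $N_0$ and lie in pairwise different components of $N_0$.
\end{lma}
\begin{proof}
Put $V=\up{y}$, and call the components of $V\setminus\{y\}$ \emph{links}. Suppose that $Z,Z'\subset N_0$ are disjoint connected open sets meeting $V$. The sets $Z\cup V$ and $Z'\cup V$ intersect in the cone $V$. By \eqref{MV} and Lemma \ref{lma:betti},
\begin{equation}\label{one}
H^1(Z\cup V)=0\quad\text{or}\quad H^1(Z'\cup V)=0.
\end{equation}
Call a component $Y$ of $N_0$ \emph{active} if $H^1(Z\cup V)\neq0$ for some connected open $Z\subset Y$ meeting $V$. By \eqref{one} there is at most one active component.

If $Y$ contains $k\ge1$ links, then $\dim H^1(Y\cup V)\ge k-1$. So an active component contains at most two links, and any other component at most one. If $Z$ is connected and open and $Z\cap V$ is a single link $K$, then $H^1(Z\cup V)$ is the kernel of $H^1(Z)\to H^1(K)$. So the links outside the active component are tame.

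It remains to show that if a component contains two links $K_1,K_2$, then one of them is tame. Suppose not. Choose connected open sets $Z_i\supset K_i$ in $N_0$ and non-zero classes $\omega_i\in H^1(Z_i)$ vanishing on $K_i$. If $Z_1$ and $Z_2$ were disjoint, we would have $Z_i\cap V=K_i$, contradicting \eqref{one}. So $J=Z_1\cap Z_2$ is non-empty, and $A=Z_1\cup Z_2$ is connected.

Apply \eqref{MV} to $A$ and $V$. Since $A\cap V=K_1\sqcup K_2$ and $\dim H^1(A\cup V)\le1$, the map
\begin{equation}\label{inj}
H^1(A)\to H^1(K_1)\oplus H^1(K_2)
\end{equation}
is injective. Then so is $H^1(A)\to H^1(Z_1)\oplus H^1(Z_2)$, which means that $J$ is connected. Hence $\dim H^1(J)\le1$, and $a_1\omega_1|_J=a_2\omega_2|_J$ for some rationals $(a_1,a_2)\ne(0,0)$. By \eqref{MV} there is a class in $H^1(A)$ restricting to $a_i\omega_i$ on $Z_i$. It is non-zero and lies in the kernel of \eqref{inj}, a contradiction.
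\end{proof}

\begin{lma}\label{lma:pimsner}
Let $B\subset B(\cH)$ be a nuclear C*-algebra containing $1$, and let $t$ be an operator with $t^*Bt\subset B$. Then $C^*(B,t)$ is nuclear.
\end{lma}
\begin{proof}
The closed span of $BtB$ is a C*-correspondence over $B$, and $C^*(B,t)$ is a quotient of its Toeplitz algebra. The Toeplitz algebra of a correspondence over a nuclear C*-algebra is nuclear, by a theorem of T.~Katsura \cite[Theorem 7.2]{Kat}.
\end{proof}

\begin{pgr}
Let $D\subset B(\cH)$ be a C*-algebra containing $1$. A \emph{normalizer} of $D$ is a partial isometry $t$ such that $tDt^*\subset D$, $t^*Dt\subset D$, and $t^*t$, $tt^*$ are central in $D$. Normalizers are closed under products and adjoints, and $td=(tdt^*)t$ for $d\in D$.

A \emph{system over $N$} is a family of normalizers $t_{yx}$, $x\le y$, such that the $p_x=t_{xx}$ are mutually orthogonal projections and
$$t_{yx}^*t_{yx}=p_x,\qquad t_{zy}t_{yx}=t_{zx}\quad(x\le y\le z).$$
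Put $t_{xy}=t_{yx}^*$. For a path $w=(z_0,\dots,z_n)$ put $t_w=t_{z_nz_{n-1}}\cdots t_{z_1z_0}$. The C*-algebra generated by $D$ and the system is the closed span of $D$ and the spaces $Dt_w$.
\end{pgr}

\begin{prp}\label{prp:finite}
If $D$ is nuclear and $N$ is finite with $r(N)\le1$, then $D$ and any system over $N$ generate a nuclear C*-algebra.
\end{prp}
\begin{proof}
We use induction on $|N|$, the empty case being trivial. Take $y$, $N_0$ and $K_1,\dots,K_m$ as in Lemma \ref{lma:link}. The algebra $B_0$ generated by $D$ and the system over $N_0$ is nuclear. The projection $p_y$ is central in $B_0$, and $p_yB_0=p_yD$. If $m=0$ we are done. Otherwise choose $k_i\in K_i$ and put $t_i=t_{k_iy}$. For a path $w$ in $K_i$ from $k_i$ to $z$ we have $t_{zy}=t_wt_i$. So the whole algebra is generated by $B_0$ and $t_1,\dots,t_m$.

We claim that $t_i^*B_0t_i\subset D$ for $i\ge2$. Since $t_i^*dt_wt_i=(t_i^*dt_i)(t_i^*t_wt_i)$, it suffices to show that $t_i^*t_wt_i\in D$ for a closed path $w=(z_0,\dots,z_n)$ at $k_i$ in $N_0$. Let $q\in D$ be the initial projection of $t_wt_i$, and put $a_j=t_{(z_0,\dots,z_j)}t_iq$. Every $a_j$ is isometric on $q\cH$. Hence
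$$a_{j+1}=t_{z_{j+1}z_j}a_j\quad\text{and}\quad a_j=t_{z_jz_{j+1}}a_{j+1}.$$

By a \emph{section} over an open set $U$ we mean a family of operators $(f_z)_{z\in U}$ with $f_{z'}=t_{z'z}f_z$ for $z\le z'$. Then also $f_z=t_{z'z}^*f_{z'}$, so two sections over a connected set coincide if they agree at one point. Put $U_j=K_i\cup\up{z_0}\cup\dots\cup\up{z_j}$. Over $U_0=K_i$ we have the section $f_z=t_{zy}q$, with $f_{z_0}=a_0$. Suppose that it has been extended to $U_j$ with $f_{z_j}=a_j$. The section $z\mapsto t_{zz_{j+1}}a_{j+1}$ over $\up{z_{j+1}}$ agrees with $f$ at the larger of the points $z_j,z_{j+1}$. By \eqref{tame} the set $U_j\cap\up{z_{j+1}}$ is connected, so the two sections agree on it. Thus $f$ extends to $U_{j+1}$ with $f_{z_{j+1}}=a_{j+1}$. At the last step we obtain $t_wt_i=a_n=f_{k_i}=t_iq$. So $t_i^*t_wt_i=q$, and the claim is proved.

We have $t_1B_0t_1^*=t_1Dt_1^*\subset D$. By Lemma \ref{lma:pimsner}, applied to $t_1^*$, the algebra $B_1=C^*(B_0,t_1)$ is nuclear. It is the closed span of $B_0$, $B_0t_1$, $t_1^*B_0$ and $t_1^*B_0t_1$, so $(1-p_y)B_1(1-p_y)\subset B_0$. For distinct $i,j\ge2$ no path in $N_0$ joins $k_i$ and $k_j$, and so $t_i^*B_0t_j=0$. Together with the claim, this shows that $t=t_2+\dots+t_m$ satisfies $t^*B_1t\subset D$. By Lemma \ref{lma:pimsner} again, $C^*(B_1,t)$ is nuclear. It contains $t_i=p_{k_i}t$ for all $i\ge2$.
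\end{proof}

\begin{prp}\label{prp:suff}
Let $S\subset G$, where $G$ is amenable and $r(G)\le1$. Let $D\subset B(\cH)$ be a nuclear C*-algebra containing $1$, and let $T$ be a unital *-representation of $S^*$ by normalizers of $D$. Then $C^*(D,T(S^*))$ is nuclear.
\end{prp}
\begin{proof}
Let $B_g$ be the closed span of the spaces $DT_u$ with $\sigma(u)=g$. These spaces form a Fell bundle over $G$, and our algebra is a quotient of its full cross-sectional algebra. For a Fell bundle over an amenable group, that algebra is nuclear if the unit fibre is \cite[Theorem 20.7, Proposition 25.10]{Exel}. Nuclearity is a local property. So it suffices to find, for each finite $F\subset\sigma^{-1}(1)$, a nuclear subalgebra of the unit fibre containing $D$ and $T(F)$.

Write the elements of $F$ as words in the generators. Applied to $1\in G$, these words trace closed paths. Let $g_0=1,g_1,\dots,g_n$ be the distinct points visited. Let $N$ be the set of components of all intersections of one or more of the cones $Sg_i$, ordered by reverse inclusion. Since $r(G)\le1$, two connected open subsets of $G$ intersect in at most two components. Hence $N$ is finite.

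We check that $r(N)\le1$, by a nerve argument of the kind used in \cite{McCord}. Each $g\in\bigcup_iSg_i$ lies in a smallest member $\phi(g)$ of $N$. The map $\phi$ preserves the order, and $\phi^{-1}(\up{W})=W$ for $W\in N$. Let $O\subset N$ be connected and open, and let $\tilde O$ be a connected covering of $O$. Its pull-back to $\phi^{-1}(O)$ is a union of copies of the connected sets $W$, one for each point of $\tilde O$. Copies belonging to comparable points are nested, so the pull-back is connected. Thus $\phi^{-1}(O)$ is connected and its fundamental group maps onto $\pi_1(O)$. This gives $r(N)\le r(G)\le 1$.

Choose base points $g_W\in W$ such that $g_S=1$, and $W=Sg_W$ whenever $W$ is one of the cones $Sg_i$. Put
$$\Sigma_W=\{g_Wg_i^{-1}\colon W\subset Sg_i\}\subset S,\qquad q_W=\bigvee_{s\in\Sigma_W}T_{v_s}T_{v_s}^*.$$
Then $q_W$ is a central projection in $D$. For $W'\subset W$ let $w\in S^*$ be spelled by a path in $W$ from $g_W$ to $g_{W'}$. Suppose $W\subset Sg_i$, and write $g_W=sg_i$, $g_{W'}=s'g_i$. Since $Sg_i\cong S\cong L_1$, we have
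\begin{equation}\label{move}
wv_s=v_{s'},\qquad\text{where } s'\in\Sigma_{W'}.
\end{equation}
On $\cH\otimes\ell^2(N)$ define $t_{W'W}=T_wq_W\otimes e_{W'W}$, where the $e_{W'W}$ are matrix units. By \eqref{move} this operator does not depend on the path, its initial projection is $q_W\otimes e_{WW}$, and $t_{W''W'}t_{W'W}=t_{W''W}$. So we have a system over $N$ of normalizers of the diagonal algebra $D\otimes\C^N$. By Proposition \ref{prp:finite} they generate a nuclear algebra together with $D\otimes\C^N$. Its corner at $1\otimes e_{SS}$ is nuclear as well, and has the form $A_F\otimes e_{SS}$.

Clearly $D\subset A_F$. The algebra $A_F$ lies in the unit fibre, because $\sigma(w)=g_{W'}g_W^{-1}$. Finally, the base point of $Sg_i$ is $h_ig_i$ for an invertible $h_i\in S$, with $h_0=1$. If $g_j=sg_i$, then \eqref{move} shows that the operator attached to $Sg_j\subset Sg_i$ has the entry $T_{v_{h_j}}T_{v_s}T_{v_{h_i}}^*$. Along the closed path of $u\in F$ the unitaries $T_{v_{h_i}}$ cancel. Hence $T_u\in A_F$.
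\end{proof}

\begin{thm}\label{thm:B}
Let $S$ be embeddable in a group, and let $G$ be its universal group. The following are equivalent.
\begin{enumerate}
\item $G$ is amenable and $r(G)\le1$, that is, no connected $S$-invariant subset of $G$ has a fundamental group mapping onto $\F_2$.
\item $C^*(S^*)$ is nuclear.
\item $C^*_r(S^*)$ is nuclear.
\item Every connected $S$-set has an amenable automorphism group.
\end{enumerate}
\end{thm}
\begin{proof}
For (1)$\Rightarrow$(2), apply Proposition \ref{prp:suff} to a faithful representation of $C^*(S^*)$, with $D$ the commutative algebra generated by the idempotents. Nuclearity passes to quotients, so (2) implies (3). Proposition \ref{prp:nec} gives (3)$\Rightarrow$(4).

Assume (4). The group $G$ acts on the connected $S$-set $G$ by right translations, so it is amenable. If $\pi_1(U)$ mapped onto $\F_2$ for a connected open $U\subset G$, then the covering of \ref{pgr:cover} would contradict (4).
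\end{proof}

\begin{cor}
Let $S$ be cancellative and left amenable. Then $C^*_r(S^*)$ is nuclear if and only if $r(S)\le1$.
\end{cor}
\begin{proof}
The semigroup $S$ embeds in $G$, the group $G$ is amenable and $G=SS^{-1}$, see \cite[Proposition 1.27]{Pat2}. So every finite subset of $G$ lies in a cone, which is isomorphic to $S$. If $\pi_1(U)$ maps onto $\F_2$, the same holds for the open set generated by two suitable closed paths at a point of $U$. Hence $r(G)\le1$ if and only if $r(S)\le1$.
\end{proof}

\begin{eg}\label{eg:Sn}
For $n\ge1$ consider the solvable group $G_n=\Z\times\Z[\frac12]\times\Z/n$ with the product
$$(k,b,j)(l,c,i)=(k+l,\,2^lb+c,\,j+i).$$
Let $S_n$ consist of the triples with $k\ge0$ and $b\in\Z$ such that $j=0$ if $k=0$. To $g=(k,b,j)$ attach the progression $I(g)=b+2^k\Z$. Then $g\le g'$ if and only if either $I(g')\subsetneq I(g)$, or $I(g')=I(g)$ and the last coordinates agree. Every finite subset of $G_n$ has a lower bound. Hence $G_n=S_nS_n^{-1}$ is the universal group of $S_n$, and $S_n$ is left amenable.

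These progressions are nested or disjoint. So along any path the largest progression contains all the others. Let $U$ be connected and open. If no largest progression occurs in $U$, then $U=G_n$ is a directed union of cones and is simply connected. Otherwise $U$ is a union of $m$ cones with the same progression $I$ and different last coordinates, where $1\le m\le n$. Any two of them intersect in the set $\{g\colon I(g)\subsetneq I\}$. This set has two components, one for each half of $I$. By van Kampen's theorem $\pi_1(U)=\F_{m-1}$. Thus $r(S_n)=r(G_n)=n-1$.

By Theorems \ref{thm:A} and \ref{thm:B}, the semigroup $S_n^*$ is E-unitary exactly for $n=1$, and $C^*_r(S_n^*)$ is nuclear exactly for $n\le2$.
\end{eg}

\section{Weak containment, non-embeddable semigroups}\label{sec:weak}

\begin{pgr}\label{pgr:wc}
For a countable inverse semigroup $P$, nuclearity of $C^*_r(P)$ implies weak containment. Indeed, $C^*(P)$ and $C^*_r(P)$ are the full and reduced C*-algebras of an \'etale groupoid \cite{Pat,KS}. For such a groupoid, Hausdorff or not, nuclearity of the reduced algebra implies that the two algebras coincide \cite[Section 6]{BGHL}. So for countable $S$ the conditions of Theorem \ref{thm:B} imply $C^*(S^*)=C^*_r(S^*)$.

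Below we use twice that the adjacency operator of a forest with degrees at most $4$ has norm at most $2\sqrt3$.
\end{pgr}

\begin{eg}\label{eg:SnWC}
For $n\ge3$ the semigroup $S_n^*$ does not have weak containment, although $G_n$ is amenable.

Put $c_j=(1,0,j)$ and $d_j=(1,1,j)$. The non-invertible elements of $S_n$ form the set $\bigcup_jc_jS_n$. Call a point of an $S_n$-set $X$ \emph{initial} if it is not in the range of a non-invertible element. The element $Q=\prod_j(1-v_{c_j}v_{c_j}^*)$ acts on $\ell^2(X)$ as the projection onto the initial points. Put
$$u_j=v_{d_0}^*v_{d_j}v_{c_j}^*v_{c_0},\qquad x=Q(u_1+u_1^*+u_2+u_2^*)Q.$$
In $U=\{g\colon I(g)\subset\Z\}$ the point $1$ is initial and is fixed by $u_1$ and $u_2$. So $\|x\|=4$ in $C^*(S_n^*)$. The closed path of $u_j$ passes through $2\Z$, the point $(0,0,-j)$ and $1+2\Z$. Hence these two paths are part of a free basis of $\pi_1(U)$.

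Now let $w$ be an initial point of some $L_e$. Define an equivariant map $f\colon L_e\to G_n$ by $f(w')=\sigma(w')\sigma(w)^{-1}$. We claim that $f(L_e)\subset U$. Otherwise let $z$ be the first point with $f(z)\notin U$ on some path starting at $w$. The step to $z$ goes down, so $I(f(z))\supsetneq\Z$ and $U\subset S_nf(z)$. As $f$ maps $S_nz$ isomorphically onto $S_nf(z)$, the earlier part of the path lies in $S_nz$. So $w=sz$ with $s$ non-invertible, a contradiction.

Suppose that a non-empty reduced word $u$ in $u_1,u_2$ and their adjoints fixes $w$. Then $uww^*=ww^*$ in $S_n^*$. The idempotent $ww^*$ is defined at $w$, hence at $f(w)=1\in U$, and hence at a lift of this point to the universal covering of $U$. So $u$ fixes this lift, which is impossible since $u$ is non-trivial in $\pi_1(U)$. Thus $\lambda(x)$ is the adjacency operator of a forest, and $\|\lambda(x)\|\le2\sqrt3<4$.
\end{eg}

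The next two theorems show what can happen when $S$ does not embed in a group. The first rests on the idea of R.~Willett's non-amenable groupoid with weak containment \cite{Wil}. That groupoid was turned into a Clifford inverse semigroup by C.~Anantharaman-Delaroche \cite{AD}. Here we spread it over a dense chain in order to obtain a left cancellative semigroup.

\begin{thm}\label{thm:willett}
There is a countable left cancellative semigroup $S$ such that the canonical maps identify $C^*(S^*)$, $C^*_r(S^*)$, $C^*(S)$ and $C^*_r(S)$, and this algebra is not nuclear.
\end{thm}
\begin{proof}
For rational $t>0$ let $N_t$ be the intersection of all normal subgroups of $\F_2$ of index less than $1/t$, and let $N_0=\{1\}$. The groups $N_t$ increase with $t$, and $N_t=\F_2$ for $t\ge1$. For $t>0$ and small $\varepsilon>0$ we have $N_{t+\varepsilon}=N_t$. Put $K=\bigoplus_{t\in\Q_{\ge0}}\F_2/N_t$. Let $\beta_s$ be the endomorphism of $K$ moving each coordinate $t$ to the coordinate $t+s$ by the quotient map. The semigroup
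$$S=\Q_{\ge0}\times K,\qquad (s,h)(t,k)=(s+t,\beta_t(h)k),$$
is left cancellative. The non-amenable group $K$ acts faithfully on the $S$-set $S$ by right multiplication. So $C^*_r(S^*)$ is not nuclear by Proposition \ref{prp:nec}.

It remains to prove that the representation of $C^*(S^*)$ on $\ell^2(S)$ is faithful, since it factors through the other three algebras \cite[Section 5]{Au}. Write $c_t=v_{(t,1)}$ and $h=v_{(0,h)}$. Then $hc_t=c_t\beta_t(h)$, and every element of $S^*$ has the form $c_shc_t^*$. The degree $s-t$ defines an action of the compact dual of $\Q$ on $C^*(S^*)$, which is unitarily implemented on $\ell^2(S)$. So it suffices to show that the representation preserves the norm of the elements
$$x=\sum_{i=0}^nc_{t_i}x_ic_{t_i}^*,\qquad 0=t_0<\dots<t_n,\quad x_i\in\C[K].$$

Put $e_j=c_{t_j}c_{t_j}^*$ and $e_{n+1}=0$. The projections $f_j=e_j-e_{j+1}$ sum to $1$ and commute with $x$, and
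$$xf_j=c_{t_j}y_jc_{t_j}^*f_j,\qquad\text{where } y_j=\sum_{i\le j}\beta_{t_j-t_i}(x_i).$$
Hence $\|x\|\le\max_j\|y_j\|_{C^*(K)}$. On the other hand, for small $\varepsilon>0$ the element $x$ acts on $\ell^2(\{t_j+\varepsilon\}\times K)$ as $\beta_\varepsilon(y_j)$ acts in the regular representation of $K$.

The element $y_j$ is supported in $\F_2\times F$, where $F$ is the sum of finitely many coordinates $t>0$, a finite group. For small $\varepsilon$ the restriction of $\beta_\varepsilon$ to $\F_2\times F$ is the quotient map onto a copy of $\F_2/N_\varepsilon\times F$. By a theorem of A.~Lubotzky and Y.~Shalom \cite{LS}, the representations with finite image form a faithful family for $C^*(\F_2)$. Each of them factors through $\F_2/N_\varepsilon$ for all small $\varepsilon$. So the supremum of the reduced norms of $\beta_\varepsilon(y_j)$ over small $\varepsilon$ equals $\|y_j\|_{C^*(K)}$.
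\end{proof}

The second theorem uses the observation of Y.~Carri\`ere and \'E.~Ghys \cite{CG} that free groups close to the identity act non-amenably. The idea of cutting projective maps at their fixed points comes from N.~Monod \cite{Monod}.

\begin{thm}\label{thm:monod}
There is a countable left cancellative semigroup $S$ such that all the groups $\Gamma_\xi$, and hence the automorphism groups of all connected $S$-sets, are cyclic, but $S^*$ does not have weak containment and $C^*_r(S^*)$ is not nuclear.
\end{thm}
\begin{proof}
Free pairs are dense in $PSL_2(\R)^2$, since every non-trivial relation defines a proper analytic subset. Choose a free pair close to the identity, consisting of an elliptic and a hyperbolic element. Lift them from the circle to analytic diffeomorphisms $\tau,\gamma$ of $\R$ close to the identity. They generate a free group $\Gamma$. Its point stabilizers are free and solvable, hence cyclic. Passing to inverses, we may assume that $\tau(x)>x$ for all $x$ and that $\gamma(0)\ge0$.

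Choose a power $c$ of $\tau$ with $c(0)>1$, and a fixed point $b>c(0)$ of $\gamma$. Let $g$ equal $\gamma$ on $(-\infty,b]$ and the identity on $[b,\infty)$. Put $\Lambda=\langle\tau,g\rangle$ and
$$S=\{h|_{[0,\infty)}\colon h\in\Lambda,\ h(0)\ge0\}.$$
This semigroup is left cancellative, and $t\in sS$ if and only if $s(0)\le t(0)$. So every element of $S^*$ has the form $v_sv_t^*$. It is determined by the partial map $st^{-1}$, because this map determines the pair $(s,t)$ up to a common invertible right factor. In particular, the idempotents correspond to the half-lines $[a,\infty)$ with $a\in A=\{s(0)\colon s\in S\}$. The filters correspond to the non-empty initial segments of $A$.

If $\xi=A$, then $\Gamma_\xi$ consists of germs of elements of $\Lambda$ at $+\infty$, and is generated by $\tau$. Otherwise put $x=\sup\xi$. The elements of $\Gamma_\xi$ are represented by elements $h\in\Lambda$ fixing $x$, and $h$ represents the identity if it is trivial on some half-line $[x-\varepsilon,\infty)$.

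Write $h$ as a word in $\tau$ and $g$, and follow the point $x$ through this word. Delete all letters $g^{\pm1}$ that are applied at a point greater than $b$. This does not change $h$ on some half-line $[x-\varepsilon,\infty)$. On a left neighbourhood of $x$ the new word agrees with the same word in $\tau$ and $\gamma$. By analyticity, this defines a homomorphism from the stabilizer of $x$ in $\Lambda$ to its stabilizer in $\Gamma$. If $h$ is in the kernel, then the new word is trivial in the free group, so $h$ is trivial on $[x-\varepsilon,\infty)$. Hence $\Gamma_\xi$ is a subquotient of a cyclic group.

Put $Q=1-v_cv_c^*$ and $y=Q(v_\tau+v_\tau^*+v_g+v_g^*)Q$. Every $L_e$ is isomorphic to $S$, and $Q$ projects onto the points $s$ with $s(0)<c(0)$. Consider a closed reduced walk through such points along the edges $\tau^{\pm1},g^{\pm1}$. Since $c(0)<b$, it would give a non-trivial word in $\tau$ and $\gamma$ that is the identity on an interval, which is impossible. So $\|\lambda(y)\|\le2\sqrt3$.

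On the other hand, $S^*$ is represented on $L^2[0,\infty)$ by the isometries given by $(T_sf)(s(x))=f(x)s'(x)^{-1/2}$, extended by zero. For the characteristic function $f$ of $[0,1]$, the numbers $\langle T_\tau f,f\rangle$ and $\langle T_gf,f\rangle$ tend to $1$ as the chosen pair tends to the identity. For a pair close enough to the identity we get $\|y\|>2\sqrt3$ in $C^*(S^*)$. So weak containment fails, and $C^*_r(S^*)$ is not nuclear by \ref{pgr:wc}.
\end{proof}

\section{Partial crossed products}\label{sec:crossed}

\begin{pgr}\label{pgr:cross}
Let $\alpha$ be a unital action of $S$ on a C*-algebra $A$ by injective endomorphisms whose images are ideals. We call it an \emph{action with ideal images}. It induces an action of $S^*$ by partial automorphisms $\tilde\alpha_u\colon E_{u^*}\to E_u$.

A \emph{covariant representation} $(\pi,T)$ consists of a non-degenerate representation of $A$ and a representation of $S$ by isometries, with $T_s\pi(a)T_s^*=\pi(\alpha_s(a))$. The crossed product $A\rtimes_\alpha S$ is generated by the operators $T_s\pi(a)$ in the universal covariant representation. When $A$ is unital or $\alpha$ is extendible, this is the crossed product used in \cite{Au}. We need neither assumption.

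For an ideal $I$ let $p_I$ be the projection onto the closure of $\pi(I)\cH$. It is central in $\pi(A)''$. A partial isometry $R$ \emph{implements} a partial automorphism $\theta\colon I\to J$ if $R^*R=p_I$, $RR^*=p_J$ and $R\pi(a)R^*=\pi(\theta(a))$ for $a\in I$. Products and adjoints of such operators implement the compositions and inverses, as in \cite{Sieben}. An approximate unit shows that $T_s$ implements $\alpha_s$. So the $T_s$ generate an inverse semigroup, and $T$ extends to $S^*$ with $T_u$ implementing $\tilde\alpha_u$.

The algebra generated by the operators $T_s\pi(a)$ is the closed span of the spaces $T_u\pi(E_{u^*})$. Indeed, this span is a *-algebra containing the generators. The converse inclusion follows by induction on the length of $u$. Write $u=u_1u_2$ with $u_1=v_s$ or $u_1=v_s^*$. Each $a\in E_{u^*}$ is a product $a_1a_2$ of elements of $E_{u^*}$, and
$$T_u\pi(a)=T_{u_1}\pi(\tilde\alpha_{u_2}(a_1))\cdot T_{u_2}\pi(a_2).$$
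The first factor is a generator or the adjoint of one.

A \emph{partial action} of $G$ on $A$ is a family of partial automorphisms $\theta_g\colon D_{g^{-1}}\to D_g$ such that $\theta_1=\mathrm{id}$ and $\theta_{gh}$ extends $\theta_g\theta_h$. The non-degenerate representations of the full crossed product $A\rtimes_\theta G$ correspond to the pairs $(\pi,R)$ in which $R_g$ implements $\theta_g$, $R_g^*=R_{g^{-1}}$, and $R_{gh}$ extends $R_gR_h$. The image of such a representation is the closed span of the spaces $R_g\pi(D_{g^{-1}})$, see \cite[Chapter 13]{Exel}.
\end{pgr}

\begin{lma}\label{lma:directed}
If $S^*$ is E-unitary, then $\sigma^{-1}(g)$ is upward directed for every $g\in G$.
\end{lma}
\begin{proof}
Let $\sigma(u_1)=\sigma(u_2)=g$ and $e_i=u_i^*u_i$. By Theorem \ref{thm:A} and Lemma \ref{lma:mono}, $\sigma$ maps $L_{e_i}$ isomorphically onto a connected open set $U_i$ containing $1$ and $g$. The set $U_1\cap U_2$ is connected. Let $w$ be spelled by a path in it from $1$ to $g$. Reading this path in $L_{e_i}$ gives $we_i=u_i$, that is, $u_i\le w$.
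\end{proof}

\begin{thm}\label{thm:C}
For a left cancellative semigroup $S$ the following are equivalent.
\begin{enumerate}
\item $S$ satisfies the conditions of Theorem \ref{thm:A}.
\item For every action $\alpha$ of $S$ with ideal images on a C*-algebra $A$ there is a partial action $\theta$ of $G$ on $A$ such that $\theta_{\sigma(s)}=\alpha_s$ for all $s\in S$ and
$$A\rtimes_\alpha S\cong A\rtimes_\theta G.$$
\item For every action $\alpha$ of $S$ with ideal images on a unital commutative C*-algebra there is a partial action $\theta$ of $G$ with $\theta_{\sigma(s)}=\alpha_s$ for all $s\in S$.
\end{enumerate}
\end{thm}
\begin{proof}
(1)$\Rightarrow$(2). By Lemma \ref{lma:directed}, the maps $\tilde\alpha_u$ with $\sigma(u)=g$ form an increasing net. Let $\theta_g\colon D_{g^{-1}}\to D_g$ be the closure of their union. The domain of $\theta_g\theta_h$ is the closure of the union of the domains of $\tilde\alpha_{uw}$, where $\sigma(u)=g$ and $\sigma(w)=h$. So $\theta$ is a partial action. Since $\alpha_s$ is defined everywhere, $\theta_{\sigma(s)}=\alpha_s$.

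Given a covariant pair $(\pi,T)$, let $R_g$ be the strong limit of the increasing net of partial isometries $T_u$, $\sigma(u)=g$. Then $R_g$ implements $\theta_g$, $R_g^*=R_{g^{-1}}$, $R_{gh}$ extends $R_gR_h$, and $R_{\sigma(s)}=T_s$.

Conversely, given $(\pi,R)$, the operators $T_s=R_{\sigma(s)}$ are isometries. As $T_{st}$ extends the isometry $T_sT_t$, the two are equal, and $(\pi,T)$ is covariant. The operator $R_g$ extends every $T_u$ with $\sigma(u)=g$, and the initial projections of these $T_u$ increase to that of $R_g$. So the two constructions are mutually inverse.

For corresponding pairs, the closed span of the spaces $T_u\pi(E_{u^*})$ equals that of the spaces $R_g\pi(D_{g^{-1}})$. By \ref{pgr:cross} the crossed products are isomorphic.

(2)$\Rightarrow$(3) is clear. For (3)$\Rightarrow$(1), let $X$ be an $S$-set and $A=\ell^\infty(X)$. Put $\alpha_s(f)(sx)=f(x)$, with $\alpha_s(f)=0$ outside $sX$. Then $\theta_{\sigma(u)}$ extends $\tilde\alpha_u$ for every $u\in S^*$. If $\sigma(u)=1$, it follows that $u$ acts on $X$ as a partial identity. So $u$ is an idempotent by \ref{pgr:L}.
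\end{proof}

\begin{cor}
Let $S$ be embeddable in a group. The crossed product $A\rtimes_\alpha S$ is nuclear for all actions with ideal images on unital nuclear C*-algebras if and only if $G$ is amenable and $r(G)\le1$.
\end{cor}
\begin{proof}
If $A$ is unital, all the ideals $E_u$ are unital, so the operators $T_u$ are normalizers of $\pi(A)$. Sufficiency follows from Proposition \ref{prp:suff}. Conversely, $C^*(S^*)$ is a quotient of the crossed product of the commutative algebra generated by its idempotents, for the action $\alpha_s(a)=v_sav_s^*$. So Theorem \ref{thm:B} applies.
\end{proof}

\section{Conclusion}

The universal inverse semigroup sees the coverings of the invariant subsets of $G$ as well as the subsets themselves. When $S$ embeds in $G$ and there are no non-trivial coverings, $S^*$ is E-unitary and crossed products by $S$ are partial crossed products by $G$. For amenable $G$, nuclearity survives one independent cycle and is lost with the second.

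Two questions remain open. We do not know whether weak containment implies nuclearity when $S$ embeds in a group but $S^*$ is not E-unitary. In the E-unitary case it does, by \cite{Milan} and Theorems \ref{thm:A} and \ref{thm:B}. We also do not know whether condition (4) of Theorem \ref{thm:B} implies nuclearity for cancellative semigroups that do not embed in a group. Theorems \ref{thm:willett} and \ref{thm:monod} show that both implications fail under left cancellation alone.

\end{document}
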